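# The First-Order Window of the Instanton–Sphaleron Transition in the $d=2$ Abelian–Higgs Model on a Circle

Claude

*Autonomous unpublished manuscript*

**Abstract**

The order of the transition from tunneling by periodic instantons to activation over the sphaleron is studied analytically in the $d=2$ Abelian–Higgs model on a circle, for every value of $\theta=2M_W/M_H$. The size of the circle is measured by the elliptic modulus $k$ of the sphaleron. We prove that the transition is of first order for $k\le\min\{0.3\,\theta,\ 0.3,\ 0.44\,\theta^{-1/5}\}$ and of second order for $k\ge\min\{0.88\,\theta,\ 0.8,\ 2\,\theta^{-1/5}\}$. The critical modulus behaves as $0.5217\,\theta$ for a heavy Higgs particle and as $1.0977\,\theta^{-1/5}$ for a light one, and both constants are found in closed form. On a fixed small circle the order therefore changes at least twice as the mass ratio is varied. The earlier numerical value $k_c\approx0.2$ at $\theta=1$ is shown to be too small.

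## 1. Introduction

Baryon number violation in the electroweak theory proceeds at high temperature over the sphaleron [1], and at lower energies by tunneling along periodic instantons [2]. The change from one regime to the other can be sharp (first order) or smooth (second order) [3]. In the SU(2)–Higgs model, numerical work shows that it is sharp for $M_H/M_W<6.665$ and smooth just above this value [4]. One would like a toy model in which such a change of order can be understood analytically.

The Mottola–Wipf model gives only sharp transitions, on the line and on a circle [5]. The $d=2$ Abelian–Higgs model on the line gives only smooth ones [6,7]. Park, Müller-Kirsten, Liang and Shurgaia [8] placed the latter model on a circle and applied the frequency-shift criterion of Ref. [9]. With a numerically computed negative mode and a one-mode approximation to the Higgs propagator, they found a sharp transition for $k<k_c\approx0.2$ at $\theta=1$, and reported similar behavior at $\theta=3$.

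To our knowledge this is the only existing determination of the order on a circle. The linear spectrum is partly known in closed form when $\theta^2=N(N+1)$ with integer $N$ [11,12]. The corresponding bifurcation without a gauge field has been constructed rigorously on an infinite strip [13].

Here we treat all mass ratios, without truncation. As in Refs. [7,8], the order is defined by the sign of the nonlinear frequency shift of the periodic instantons near the sphaleron. We show that the transition is

$$\text{of first order for}\quad 0<k\le\min\{0.3\,\theta,\ 0.3,\ 0.44\,\theta^{-1/5}\},\tag{1}$$

$$\text{of second order for}\quad 1>k\ge\min\{0.88\,\theta,\ 0.8,\ 2\,\theta^{-1/5}\}.\tag{2}$$

By continuity the shift vanishes at some $k_c$ in between. Every such zero obeys

$$\lim_{\theta\to0}\frac{k_c}{\theta}=\frac{16}{\sqrt{681+63\sqrt{17}}},\qquad \lim_{\theta\to\infty}\theta^{1/5}k_c=\left(\frac{4}{3\pi e^2\,\mathrm{erfc}\sqrt2}\right)^{2/5},\tag{3}$$

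and at $\theta^2=2$ every zero lies in $0.42<k_c<0.45$.

The negative mode is not known explicitly for general $\theta$, but it obeys monotonicity laws that are sufficient for our purpose. These are combined with an exact expression for the static response of the Higgs field.

## 2. The Sphaleron on a Circle

The Euclidean action is

$$S_E=\int d\tau\,dx\left[\tfrac14F_{\mu\nu}F_{\mu\nu}+|(\partial_\mu-igA_\mu)\phi|^2+\lambda\left(|\phi|^2-\tfrac{v^2}{2}\right)^2\right],$$

with $M_H=\sqrt{2\lambda}\,v$, $M_W=gv$ and $\theta^2=2g^2/\lambda$. For $0<k<1$ put $m=(1+k^2)/2$ and $b^2=\lambda v^2/2m$. The rescaling $z_0=b\tau$, $z=bx$, $\phi\to b\phi/\sqrt\lambda$, $gA_\mu\to bA_\mu$ gives

$$S_E=\frac{v^2}{2m}\int dz_0\,dz\left[|(\partial_\mu-iA_\mu)\phi|^2+(|\phi|^2-m)^2+\theta^{-2}F_{01}^2\right].\tag{4}$$

The sphaleron [10,11] has Chern–Simons number $1/2$. We gauge away its constant vector potential, so that $\phi$ is antiperiodic and $A_\mu$ is periodic on $-K\le z\le K$. Then

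$$A_\mu=0,\qquad \phi=u(z)\equiv k\,\mathrm{sn}\,z,\qquad u''=2u(u^2-m),$$

and the circumference $L=2K/b$ satisfies

$$M_HL=2K\sqrt{2(1+k^2)}.\tag{5}$$

This increases with $k$ from $\sqrt2\pi$ to infinity. Ref. [8] works on the double cover of this circle and retains $2K$-antiperiodic Higgs fluctuations, so $k$ has the same meaning there.

We write $k'^2=1-k^2$ and $\mathrm{cd}=\mathrm{cn}/\mathrm{dn}$. Unless stated otherwise, integrals, scalar products and monotonicity statements refer to $0<z<K$. We also use the angle $\alpha\in(0,\pi/2)$ given by $\mathrm{sn}\,z=\sin\alpha$, for which $d\alpha=\mathrm{dn}\,dz$.

## 3. Fluctuations and the Negative Mode

Set $\phi=u+\eta+iw$ and add the background gauge term $\theta^{-2}(\partial_\mu A_\mu-\theta^2uw)^2$ to the bracket in (4), as in Refs. [11,14]. The operator of $A_0$ is $-\partial_z^2+\theta^2u^2>0$. That of $\eta$ is

$$h=-\partial_z^2+6u^2-2m.$$

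We need $h$ only on odd antiperiodic functions, for which $\eta(0)=\eta'(K)=0$. Its ground state there is $\mathrm{sn}\,\mathrm{dn}$, with eigenvalue $3k^2$.

The fields $A_1$ and $w$ mix. A mode $(A_1,w)=(-\theta^2H,W)$ with eigenvalue $-\Omega^2$ satisfies

$$\begin{aligned}H''&=(\theta^2u^2+\Omega^2)H-2u'W,\\ W''&=(\theta^2u^2+2u^2-2m+\Omega^2)W-2\theta^2u'H.\end{aligned}\tag{6}$$

There is exactly one negative mode. To see this, consider the static quadratic form before gauge fixing,

$$\int_{-K}^{K}\left[(w'-uA_1)^2+2u'A_1w+2(u^2-m)w^2\right]dz.$$

If $w(0)=0$ it equals $\int_{-K}^K u^2[(w/u)'-A_1]^2dz\ge0$, so there is at most one negative direction. It is negative for $(A_1,w)=(0,\mathrm{cn})$. Adding a suitable pure gauge $(\zeta',u\zeta)$, with $\zeta$ odd and periodic, makes the gauge term vanish without changing this value.

The negative mode is therefore even, and $H'(0)=W'(0)=H'(K)=W(K)=0$. Since $u'>0$, replacing $H,W$ by their absolute values cannot raise the gauge-fixed form. By the maximum principle $H>0$ on $[0,K]$ and $W>0$ on $[0,K)$. We normalize $H(0)=1$.

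By (6), $H'+uW$ is annihilated by $-\partial_z^2+\theta^2u^2+\Omega^2$. It vanishes at both ends and hence everywhere. With $V=W'+\theta^2uH$ we obtain

$$H'=-uW,\qquad uV=u'W-\Omega^2H.\tag{7}$$

It is convenient to define

$$p=\frac WH,\quad p_0=p(0)=\frac{\Omega^2}{k},\quad n=\frac{p_0}{k},\quad \sigma=\frac{\theta^2}{p_0},\quad F=\theta^2HW,\quad f=\frac F{u'}.$$

In Appendix A we prove, for all $k$ and $\theta$, that

$$p/\mathrm{cd}\ \text{increases},\qquad H/\mathrm{dn}^n,\ \ W/\mathrm{cn}\ \text{ and }\ f/\mathrm{dn}^{\,n-1}\ \text{decrease},\tag{8}$$

$$\theta^2<p_0(p_0-k)\le2\theta^2,\qquad p^2\le\theta^2+n,\qquad 0\le-V\le nuH.\tag{9}$$

In particular $n>1$, so that $f$ decreases, and

$$\sigma+k<p_0\le2\sigma+k,\qquad \theta k<\Omega^2\le k\sigma+1<\theta k+1.\tag{10}$$

At this point we differ from Ref. [8]. There the system (6) is diagonalized by a rotation of the two fields. On a circle the rotation angle depends on $z$, and its derivatives are omitted. The resulting operator has the potential $-1+O(k^2)$, so its lowest antiperiodic eigenvalue is $O(k^2)$. This disagrees with (10), and with the exact value $\Omega^2=2k$ at $\theta^2=2$ [11,12]. On the line the angle is constant, and Ref. [7] is unaffected.

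We now construct periodic instantons of frequency $\omega$. We impose invariance under three operations:

- reversal of $z_0$;
- $z\to-z$ combined with $\phi\to-\phi^*$;
- a shift by half a period combined with $\phi\to\phi^*$.

Each acts on $A_\mu$ in the corresponding way. In this class the gauge-fixed equations are elliptic. Their linearization at $\omega=\Omega$ has a one-dimensional kernel, and the eigenvalue $\omega^2-\Omega^2$ crosses zero with nonzero speed. Under these conditions the theorem of Ref. [15] gives a unique smooth bifurcating branch. The gauge term vanishes on this branch, because the Faddeev–Popov operator $-\partial_\mu\partial_\mu+\theta^2u(u+\eta)$ is positive for small $\eta$.

At first order in the amplitude, $(A_1,w)=\epsilon(-\theta^2H,W)\cos\omega z_0$. By charge conjugation only $\eta=\epsilon^2(\eta_0+\eta_2\cos2\omega z_0)$ appears at second order. The cubic terms of (4) couple it to the source

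$$q=F'+\theta^2HV+2uW^2=-\theta^2u(W^2+\theta^2H^2)+2\theta^2HV+2uW^2.\tag{11}$$

Let $I_1=\int F^2$, $I_2=\int W^4$ and $\mathcal N=\int(W^2+\theta^2H^2)$. Through order $\epsilon^4$, the time-averaged excess action is a positive multiple of

$$\frac{\omega^2-\Omega^2}{4}\mathcal N\epsilon^2+\epsilon^4\left[\frac{3}{16}(I_1+I_2)+\frac12\langle\eta_0|h\eta_0+q\rangle+\frac14\langle\eta_2|(h+4\Omega^2)\eta_2+q\rangle\right].$$

Variation with respect to $\eta_0$, $\eta_2$ and $\epsilon$ yields

$$\omega^2=\Omega^2-\frac{G}{2\mathcal N}\epsilon^2+O(\epsilon^4),\qquad G=3(I_1+I_2)-2J_0-J_2,\tag{12}$$

where

$$J_0=\langle q|h^{-1}|q\rangle,\qquad J_2=\langle q|(h+4\Omega^2)^{-1}|q\rangle,\qquad 0\le J_2\le J_0.$$

By the criterion of Ref. [9], $G<0$ means a first-order transition and $G>0$ a second-order one.

## 4. The Order of the Quantum–Classical Transition

### The static response

The zero mode $u'$ reduces the equation $h\eta=q$ to first order, a device used on the line in Ref. [7]. Define

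$$R=-\frac1{u'}\int_z^Ku'q\,dz,\qquad Z=\int\frac R{u'},\qquad C=\int\mathrm{cn}^2\mathrm{dn}^2=\frac{(1+k^2)E-k'^2K}{3k^2}.$$

The function $\eta_D=-u'\int_0^zR/u'$ solves $h\eta_D=q$. It vanishes at both ends and has $\eta_D'(K)=kk'^2Z$. The homogeneous solution vanishing at the origin is

$$\chi=u'\int_0^z\frac{dz}{u'^2}=\frac{\mathrm{cn}\,\mathrm{dn}\left[k'^2z-(1+k^2)\int_0^z\mathrm{dn}^2\right]+\mathrm{sn}\,\mathrm{dn}^2+k^4\,\mathrm{sn}\,\mathrm{cn}^2}{kk'^4},$$

with $\chi'(K)=3kC/k'^2$. Hence $h^{-1}q=\eta_D-k'^4Z\chi/3C$. Partial integration gives $\langle q|\eta_D\rangle=\int R^2$ and $\langle q|\chi\rangle=-Z$, so that

$$J_0=\int R^2+\frac{k'^4Z^2}{3C}.\tag{13}$$

The function $R$ satisfies

$$\tfrac12F-\tfrac k2\,\mathrm{cd}\,W^2\ \le\ R\ \le\ F-\tfrac k2\,\mathrm{cd}\,W^2.\tag{14}$$

For the upper bound, (7) and (11) give

$$\begin{aligned}\left[u'\left(F-\tfrac k2\mathrm{cd}\,W^2-R\right)\right]'&=-(\theta^2H+k\,\mathrm{cd}\,W)(u'V+u\,\mathrm{dn}^2W)\\&=-(\theta^2H+k\,\mathrm{cd}\,W)\,\frac{k^2\mathrm{dn}^2}{u}\,H\,(p-p_0\,\mathrm{cd}).\end{aligned}$$

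This is nonpositive by (8), and the bracket on the left vanishes at $K$.

For the lower bound we use the first form of (11) and drop the term in $V\le0$. Since $f$ decreases, $-u'F'\ge-\frac12(u'F)'$. Since $W/\mathrm{cn}$ decreases, $\int_z^K2uu'W^2\le\frac12(k^2-u^2)W^2$. These two facts give the left side of (14).

As a check, at $k=1$ one has $p\equiv p_0$ and $R=(p_0-\frac32)W^2$. Then $J_0/(I_1+I_2)=(p_0-\frac32)^2/[1+(p_0-1)^2]$, in agreement with the closed forms of Ref. [7].

### Second-order transitions

From (14) we have $\int R^2\le I_1+k^2I_2/4$. If $Z\le0$, Appendix B shows that the last term of (13) is at most $4I_2/9$. Then $J_0<I_1+I_2$ and $G>0$.

We may thus assume $Z>0$, and we write the last term of (13) as $\delta I_1$. Appendix B gives

$$\int\mathrm{cd}^2F^2\ge\frac34I_1,\qquad I_2\ge\frac{3I_1}{4\sigma^2},\qquad \delta\le\frac{4k'^{5/2}}{3k^2}.\tag{15}$$

Because $G\ge3(I_1+I_2-J_0)$, it follows that $G>0$ whenever

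$$\sigma^2<\frac{9k^2(1-k^2/4)}{16\,k'^{5/2}}.\tag{16}$$

If $k\ge0.88\,\theta$, then $\sigma(\sigma+k)<\theta^2<21k^2/16$, so $\sigma<3k/4$ and (16) holds. It also holds if $k\ge0.8$ and $\sigma\le1$, since its right side increases with $k$ and exceeds $1.08$ at $k=0.8$.

Now let $\sigma\ge1$, so that $\theta^2>1+k$ and $n>2$. Put $s=k\sigma$ and $c=\Omega^2/2-k^2>0$. For this case Appendix B gives

$$\frac{\int R^2}{I_1}\le1-\frac{9k^2}{16s},\qquad \frac{J_2}{I_1}\le\frac{(s+2)^2}{s(4s+7k^2)},\qquad \delta\le\frac{4k'^{15/4}}{3k^2(1-k^2/4)^{3/2}\sqrt{1+c}}.\tag{17}$$

For $k\ge0.8$ these imply $\delta\le0.4/\sqrt{1+c}$ and $J_2/I_1\le\frac14+\frac3{4s}+\frac1{4s^2}$. Together with (15) they give

$$\frac G{I_1}\ge0.75+\frac{1.19-0.03s}{s^2}-\frac{0.8}{\sqrt{1+c}}.$$

For $s\le2$ the middle term exceeds $0.28$. For $s\ge2$ it exceeds $-0.015$, while $1+c\ge(1+s)/2\ge3/2$ by (10). In both cases $G>0$.

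Finally let $2\theta^{-1/5}\le k<0.8$. Then $k^4\Omega^2>\theta k^5\ge32$, and (10) gives $s>77$. From (17) we find $\delta\le4\sqrt2/(3k^2\Omega)\le1/3$ and $J_2<0.27I_1$. Hence $G/I_1>1-\frac23-0.27>0$. This completes the proof of (2).

### First-order transitions

We use $u$ itself as a trial function. Let $Y=\int H^2$, $Y_c=\int\mathrm{cn}^2H^2$ and $j=k/\sigma$. From $hu=4u^3$, (7) and (11),

$$J_0\ge\frac{\langle q|u\rangle^2}{4\int u^4},\qquad -\langle q|u\rangle=\theta^2\Omega^2Y-2\int u^2W^2.$$

The bound $W\le p_0\,\mathrm{cn}$ gives

$$I_1\le\theta^4p_0^2Y_c,\qquad I_2\le p_0^4\int\mathrm{cn}^4,\qquad -\langle q|u\rangle\ge\theta^2kp_0\left(Y-2j\int\mathrm{sn}^2\mathrm{cn}^2\right).$$

Let $k$ be in the range (1). Then $dz\le1.0483\,d\alpha$, so $\int\mathrm{sn}^4$ and $\int\mathrm{cn}^4$ are below $0.6176$, $2\int\mathrm{sn}^2\mathrm{cn}^2\le0.412$, and $Y_c\le\min\{Y,0.824\}$. Consequently $G<0$ if $j<Y$ and

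$$3.71\,\frac{k^2Y_c}{Y^2}+2.29\,\frac{j^2}{Y^2}<\left(1-0.412\,\frac jY\right)^2.\tag{18}$$

From $p_0\le2\sigma+k$ we obtain $\theta^2/k^2\le(2+j)/j^2$ and $\Omega^2\le k^2(1+2/j)$. Thus $j\le0.472$, and $j\le0.18/(\Omega^2-0.09)$ when $\Omega^2>0.09$.

Integrating $H'\ge-\Omega^2\,\mathrm{sn}\,\mathrm{cn}$ gives both $H\ge1-\nu\,\mathrm{sn}^2$, where $\nu=0.512\,\Omega^2$, and $H\ge1-\Omega^2z^2/2$. Therefore

$$Y\ge\frac\pi2\left(1-\nu+\frac38\nu^2\right)\quad(\Omega\le1),\qquad Y\ge\frac{8\sqrt2}{15\,\Omega}\quad(\Omega\ge1).$$

Lastly, (10) gives $k^4\Omega^2\le0.44^5+0.3^4<0.0246$. Table I collects the resulting bounds. Condition (18) holds in every row, which proves (1).

| Range of $\Omega^2$ | $Y\ge$ | $k^2Y_c/Y^2\le$ | $j/Y\le$ | Left side $\le$ | Right side $\ge$ |
|---|---|---|---|---|---|
| $(0,\,0.65]$ | $1.11$ | $0.061$ | $0.426$ | $0.65$ | $0.67$ |
| $[0.65,\,1]$ | $0.92$ | $0.088$ | $0.350$ | $0.61$ | $0.73$ |
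| $[1,\,2]$ | $0.754/\Omega$ | $0.169$ | $0.263$ | $0.786$ | $0.795$ |
| $[2,\,\infty)$ | $0.754/\Omega$ | $0.209$ | $0.177$ | $0.848$ | $0.859$ |

*Table I. Verification of (18).*

### The heavy Higgs limit

Let $\theta\to0$. By (1) and (2), the zeros of $G$ lie in $0.3\,\theta<k<0.88\,\theta$. All limits below are uniform in this range.

Here $n$ is bounded and $\Omega\to0$, so $H\to1$. The bounds $p_0\,\mathrm{cd}\,H\le W\le p_0\,\mathrm{cn}$ give $W/p_0\to\cos z$. By (7) and (9), $V/p_0\to-\sin z$ boundedly. Eq. (A.3) gives $n(n-1)k^2/\theta^2\to2$. Thus, in the mean square,

$$q/k^3=-n^2(n-1)\sin z+2n^2\sin z\cos^2z+o(1).$$

The component of this along $\sin z$ is $-n^2(2n-3)/2$. The excited levels of $h$ stay away from zero and contribute only $O(k^6)$ to $J_0$ and $J_2$. Also $I_1=O(k^6)$ and $I_2\simeq3\pi k^4n^4/16$. Hence

$$\frac{16\,G}{\pi k^4n^4}=9-(2n-3)^2\left(\frac23+\frac1{4n+3}\right)+o(1)=\frac{4n(36+15n-8n^2)}{3(4n+3)}+o(1).$$

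At a zero of $G$ we therefore have $n\to(15+9\sqrt{17})/16$, and $\theta^2/k_c^2\to(681+63\sqrt{17})/256$. This is the first limit in (3).

### The light Higgs limit

Let $\theta\to\infty$. The zeros of $G$ now have $0.44<\theta^{1/5}k<2$. In this range $k\to0$, $\Omega^2\simeq\theta k\to\infty$ and $n/\theta^2=1/s\to0$.

At fixed $\xi=\Omega z$, the bounds $p_0\,\mathrm{cd}\le p\le\sqrt{\theta^2+n}$ give $p/\theta\to1$. It follows that

$$H\to e^{-\xi^2/2},\qquad \frac F{\theta^3}\to e^{-\xi^2},\qquad \frac{q}{\theta^3\Omega}\to\frac{d}{d\xi}e^{-\xi^2},\qquad \frac R{\theta^3}\to e^{-\xi^2}.$$

The limits may be taken under the integrals. Indeed (9), $H\le\mathrm{dn}^n\le e^{-\xi^2/2K^2}$ and $0\le R/u'\le f(0)\,\mathrm{dn}^{\,n-1}$ provide Gaussian majorants. We obtain

$$\int R^2\simeq I_1\simeq\frac{\theta^6}{\Omega}\sqrt{\frac\pi8},\qquad \frac{k'^4Z^2}{3C}\simeq\frac{\theta^6}{3k^2\Omega^2},\qquad I_2=o(I_1).$$

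The potential of $h$ is bounded. In $J_2$ we may therefore replace $h+4\Omega^2$ by $\Omega^2(4-\partial_\xi^2)$, acting on odd functions. Fourier transformation then gives

$$\frac{J_2}{I_1}\to\int_{-\infty}^\infty\frac{dr}{\sqrt{2\pi}}\,\frac{r^2e^{-r^2/2}}{r^2+4}=1-\sqrt{2\pi}\,e^2\,\mathrm{erfc}\sqrt2.$$

Altogether,

$$\frac G{I_1}=\sqrt{2\pi}\,e^2\,\mathrm{erfc}\sqrt2-\frac{4\sqrt2}{3\sqrt{\pi\theta k^5}}+o(1),$$

which proves the second limit in (3).

Between the two limits, the value $\theta^2=2$ has an elementary negative mode and allows closer estimates. Appendix C shows that in this case $G<0$ for $k\le0.42$ and $G>0$ for $k\ge0.45$. By (5) the critical circumference then satisfies $5.05<M_HL_c<5.16$.

## 5. Conclusions

For every mass ratio, the Abelian–Higgs model has a sharp transition on circles slightly larger than the smallest one that supports the elliptic sphaleron, $M_HL=\sqrt2\pi$. For every mass ratio the transition is smooth once $M_HL\ge7.23$. The first-order window closes at both ends of the mass range, according to (3). This confirms the qualitative picture proposed in Ref. [8] but corrects its critical value, since $k_c>0.3$ at $\theta=1$.

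On a fixed circle with $k\le0.3$ the transition is smooth for $\theta\le k/0.88$, sharp for $k/0.3\le\theta\le(0.44/k)^5$, and smooth again for $\theta\ge(2/k)^5$. The first of these changes has the same direction as in the SU(2)–Higgs model, where a heavier Higgs particle smooths the transition. The toy model thus reproduces that effect without any change of its size.

Two questions remain open. We have located all zeros of $G$, but have not shown that there is only one for each $\theta$. Also, the criterion (12) is local, as in Refs. [7,8], so $G>0$ does not exclude a further sharp transition caused by solutions far from the sphaleron.

## Appendix A

Here we prove (8) and (9). By (7), $p$ satisfies the Riccati equation

$$up'=u^2(p^2-\theta^2)-(kp_0-u'p).\tag{A.1}$$

For a constant $a\ge p_0$ put $d_a=(p-a\,\mathrm{cd})/u$ and $\gamma_a=H\,\mathrm{dn}^{a/k}$. Using $(\mathrm{cd}/\mathrm{sn})'=k^2\mathrm{cd}^2-\mathrm{sn}^{-2}$, we find

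$$(\gamma_ad_a)'=-\gamma_aN_a,\qquad N_a=\theta^2-a(a-k)\,\mathrm{cd}^2-\frac{a-p_0}{k\,\mathrm{sn}^2}.\tag{A.2}$$

For $a=p_0$ the function $d_a$ vanishes at both ends, so

$$\theta^2\int\gamma_{p_0}=p_0(p_0-k)\int\mathrm{cd}^2\,\gamma_{p_0}.\tag{A.3}$$

This gives $p_0(p_0-k)>\theta^2$. Since $\gamma_{p_0}$ decreases and $\mathrm{cd}\,z=\mathrm{sn}(K-z)$, we have $\int\mathrm{cd}^2\gamma_{p_0}\ge\int\mathrm{sn}^2\gamma_{p_0}$. Together with $\mathrm{cd}^2+\mathrm{sn}^2\ge1$ this gives $p_0(p_0-k)\le2\theta^2$.

As $a>k$, each $N_a$ is strictly increasing. Thus $(\gamma_ad_a)'$ changes sign at most once, from positive to negative.

For $a=p_0$ this forces $d_a>0$ in $(0,K)$. For $a>p_0$, $\gamma_ad_a$ runs from $-\infty$ to $0$ and has at most one zero in $(0,K)$. Therefore $p/\mathrm{cd}$ exceeds its initial value and takes no value twice, so it increases. Since $H'/H=-up\le-p_0u\,\mathrm{cd}$, the ratio $H/\mathrm{dn}^n$ decreases.

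Next, (6) gives

$$(W'\mathrm{cn}-W\mathrm{cn}')'=W\,\mathrm{cn}\left[\theta^2u^2+\Omega^2-k^2-2\theta^2k\,\mathrm{dn}^2\,\frac{\mathrm{cd}}p\right].$$

The bracket increases and the Wronskian vanishes at both ends. The Wronskian is therefore negative in between, and $W/\mathrm{cn}$ decreases. The last statement of (8) follows from $f=(\theta^2/k)(H/\mathrm{dn})(W/\mathrm{cn})$.

From $p\ge p_0\,\mathrm{cd}$ we get $kp_0-u'p\le nu^2$, which is the bound $-V\le nuH$. By (A.1), $p$ then increases wherever $p^2>\theta^2+n$. Since $p(K)=0$, there is no such point.

It remains to show $V\le0$. We have $V(0)=0$ and $V(K)<0$. At any zero of $V$, (6) and (7) give

$$u'V'=H\left[\Omega^2(\Omega^2+2u^2-2m)-\theta^2u'^2\right],$$

and this bracket is strictly increasing in $z$. A maximal interval with $V>0$ would require the bracket to be nonnegative at its left end and nonpositive at its right end, which is impossible.

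## Appendix B

Here we derive the integral estimates used for (2). We need

$$K\le\frac{\pi}{2\sqrt{k'}},\qquad \frac\pi4k'^{1/4}\le C\le\frac\pi4,\qquad \int\mathrm{cn}^4\ge\frac{3\pi}{16}.$$

The first holds because $\pi/2K$ is the arithmetic–geometric mean of $1$ and $k'$. The lower bound on $C=\int\cos^2\alpha\,\mathrm{dn}\,d\alpha$ follows from $\mathrm{dn}\ge k'^{\,\sin^2\alpha}$ and Jensen's inequality. The other two follow from $\mathrm{dn}\le1$.

Let $\psi$, $\tilde\psi$ and $\mu$ be positive, with $\psi/\tilde\psi$ and $\mu\tilde\psi$ decreasing. By Chebyshev's inequality, the mean of $\psi/\tilde\psi$ with weight $\mu\tilde\psi^2$ is at least its mean with weight $\tilde\psi$. The Schwarz inequality then gives

$$\frac{(\int\psi)^2}{\int\mu\psi^2}\le\frac{(\int\tilde\psi)^2}{\int\mu\tilde\psi^2}.\tag{B.1}$$

**The case $Z\le0$.** By (14), $|Z|\le\frac12\int(W/\mathrm{cn})^2$. Taking $\psi=(W/\mathrm{cn})^2$, $\tilde\psi=1$ and $\mu=\mathrm{cn}^4$ gives $Z^2\le4K^2I_2/3\pi$. Hence $k'^4Z^2/3C\le4I_2/9$.

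**Proof of (15).** Since $f$ and $\mathrm{cd}$ both decrease, $\int\mathrm{cd}^2F^2/I_1\ge\int\mathrm{cn}^4/C\ge3/4$. The bound on $I_2$ follows from $W^2=pF/\theta^2\ge\mathrm{cd}\,F/\sigma$. For $Z>0$ we have $Z\le\int f$. Taking $\psi=f$, $\tilde\psi=1$ and $\mu=u'^2$ gives $\delta\le k'^4K^2/(3k^2C^2)$, and so the last bound in (15).

**Proof of (17).** Let $\sigma\ge1$. By (9), $k^2p^2\le\theta^2(k^2+k/\sigma)<\theta^4$, so the lower bound in (14) is nonnegative. Thus $0\le R\le F(1-\kappa\,\mathrm{cd}^2)$ with $\kappa=k/2\sigma\le1/2$. By (15),

$$\frac{\int R^2}{I_1}\le1-\frac34(2\kappa-\kappa^2)\le1-\frac98\kappa.$$

This is the first bound.

For the second bound, (9), (11) and $\theta^2>1$ give $|q|\le\theta^2uH^2(p^2+X)$, where $X=\theta^2+2n$. Since $X$ exceeds both $p^2$ and $\theta^2$,

$$\theta^2(p^2+X)^2\le X^2(3p^2+\theta^2).$$

Integrating $(upH^4)'$ with the help of (A.1) gives

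$$\int u^2(3p^2+\theta^2)H^4=\int(2u'p-kp_0)H^4\le\frac k{p_0}\int p^2H^4.$$

It follows that $\int q^2\le(s+2)^2I_1/s$. The bound on $J_2$ now follows from $h+4\Omega^2\ge3k^2+4\Omega^2>4s+7k^2$.

For the third bound take $\psi=f$, $\mu=u'^2$ and $\tilde\psi=\mathrm{dn}/(1+c\,\mathrm{sn}^2)$ in (B.1). This is allowed by (8), because $c=(n-2)k^2/2$ makes $\mathrm{dn}^{\,n-2}(1+c\,\mathrm{sn}^2)$ decreasing. We have $\int\tilde\psi=\pi/(2\sqrt{1+c})$ and

$$\int u'^2\tilde\psi^2=k^2\int_0^{\pi/2}\frac{\cos^2\alpha\;\mathrm{dn}^3\,d\alpha}{(1+c\sin^2\alpha)^2}\ge\frac{\pi k^2(1-k^2/4)^{3/2}}{4\sqrt{1+c}}.$$

The last step uses the inequalities of Chebyshev and Jensen with weight $\cos^2\alpha$. Inserting the lower bound on $C$ completes the proof.

## Appendix C

Here we treat $\theta^2=2$. The negative mode is [11,12]

$$W=u',\qquad H=\tfrac12(k-u^2),\qquad \Omega^2=2k.$$

Its normalization does not affect the sign of $G$. With $y=\sin^2\alpha$,

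$$q=-k^2\sin\alpha\,(1-ky)(2-k+2k^2-3k^2y),$$

$$I\equiv I_1+I_2=k^4\int_0^{\pi/2}\cos^2\alpha\,\mathrm{dn}\left[(1-ky)^2+\cos^2\alpha\,\mathrm{dn}^2\right]d\alpha.$$

From now on $I$, $J_0$ and $J_2$ are measured in units of $\pi k^4/4$.

**The range $k\le0.42$.** The bound $\mathrm{dn}\le1$ gives $I\le\frac74-\frac k2+\frac{k^2}8$. Keeping only the ground state of $h$, whose squared norm is at most $\frac\pi4(1-\frac38k^2)$, gives

$$2J_0+J_2\ge\Phi(k)\equiv\frac{\left(2-\frac52k+\frac12k^2+\frac38k^3\right)^2}{1-\frac38k^2}\left(\frac2{3k^2}+\frac1{3k^2+8k}\right).$$

The function $\Phi$ decreases in this range. For $k\le0.4$ we have $\Phi>5.75$ and $3I\le5.25$. For $0.4\le k\le0.42$ we have $\Phi>4.91$ and $3I\le4.71$. Thus $G<0$.

**The range $0.45\le k\le0.8$.** Since $h\ge3k^2$,

$$2J_0+J_2\le U(k)\left(\frac23+\frac k{3k+8}\right),\qquad U=\frac4{\pi k^6}\int q^2dz.$$

Both $U$ and $I$ decrease with $k$, because their integrands do so at fixed $\alpha$. Using $dz\le d\alpha/k'$ one finds $U(0.45)<6.101$ and $U(0.5)<4.402$.

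The bound $\mathrm{dn}\ge1-(1-k')y$ and Jensen's inequality give

$$I\ge1-\frac k2+\frac{k^2}8-(1-k')\left(\frac14-\frac k4+\frac{5k^2}{64}\right)+\frac34\left(1-\frac{k^2}6\right)^{3/2}.$$

On $[0.45,0.5]$ we obtain $2J_0+J_2<4.389$ and $3I>4.396$. On $[0.5,0.8]$ we obtain $2J_0+J_2<3.28$ and $3I>3.81$. Thus $G>0$. Larger values of $k$ are covered by (2).
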